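\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}

\begin{document}

\title{A surface with canonical map of degree $6$ onto a quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a minimal surface of general type with $p_g=4$ and $K^2=40$ whose canonical map has degree $6$ onto a quintic surface with rational double points. It is a compact quotient of the bidisc, defined by a quaternion algebra over $\mathbb Q(\sqrt2)$, and its canonical map is birationally the quotient by an action of $S_3$. The largest degree previously known for a canonical map onto a surface of positive geometric genus was $5$.
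\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $S$ be a minimal surface of general type whose canonical map $\Phi_{K_S}$ has degree $d$ onto a surface $\Sigma$. By a theorem of Beauville \cite[Th\'eor\`eme 3.1]{B79}, either $p_g(\Sigma)=0$, or $p_g(\Sigma)=p_g(S)$ and $\Sigma$ is the image of a birational canonical map. In the second case $S$ is called a \emph{canonical cover} of degree $d$. Then $p_g\geq 4$, and the inequalities of Castelnuovo and of Bogomolov--Miyaoka--Yau give
\[
d\,(3p_g-7)\leq K_S^2\leq 9(p_g+1),
\]
so that $d\leq 9$. It is a long-standing problem to find out which of these degrees occur. Mendes Lopes and Pardini end their survey \cite{MLP23} by asking for which pairs $(d,p_g)$ with $d>3$ a canonical cover exists.

The first examples, of degree $2$, are due to van der Geer and Zagier \cite{GZ77}, Beauville \cite{B79} and Catanese \cite{Cat81}. Pardini \cite{Pa91} and Tan \cite{Tan92} obtained the degrees $3$ and $5$, and further triple covers were found by Rito \cite{Ri16} and Nguyen \cite{N19}. The degree $4$ was realized by Rito \cite{Ri22}. At the other end of the range, Borisov, Rito and Roulleau \cite{BRR26} have recently excluded $d=9$. To our knowledge the existence of a canonical cover with $d>5$ has remained open, compare the introduction of \cite{BR26}.

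We show that such a cover exists. It is a smooth quotient $S$ of $\HH\times\HH$ with $K_S^2=40$, $p_g=4$ and $q=0$. Its canonical system has ten simple base points, and its canonical map is a Galois cover of degree $6$ of a quintic surface (Theorem \ref{main}). Hence every degree $d\leq 6$ occurs, and by \cite{BRR26} the largest degree of a canonical cover is $6$, $7$ or $8$. We do not decide whether $7$ or $8$ occurs.

The surface $S$ carries an action of $S_3\times\ZZ_5$. The factor $\ZZ_5$ acts freely, and the quotient is a surface $Y$ with $K_Y^2=8$ and $p_g=0$. The factor $S_3$ has isolated fixed points, which we count by the Lefschetz formulas. It turns out that the minimal resolution of $Y/S_3$ is a numerical Godeaux surface, and that $S/S_3$ is an \'etale cover of $Y/S_3$ of degree $5$. This forces $S/S_3$ to be birational to a quintic, whose four holomorphic two-forms already exhaust those of $S$. No computer calculation is needed.

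Our surfaces are quaternionic Shimura surfaces. Those with $K^2=8$ and $p_g=0$, called quaternionic fake quadrics, were first constructed by Shavel \cite{Sh78}. Their automorphisms and quotients were studied by D\v{z}ambi\'c and Roulleau \cite{DR14}; the surface $Y$ is one of their examples, and our count of fixed points follows their method. The relation between quintics and Godeaux surfaces with $5$-torsion goes back to Godeaux, Miyaoka \cite{Mi76} and Reid \cite{Re78}, and it appears in connection with canonical covers of degree $2$ and $3$ in \cite{Cat81} and \cite{Ri16}. Base points over singularities of type $\frac13(1,1)$ occur in the triple covers of \cite{N19}, and the example of \cite{GZ77} is a Hilbert modular surface. What is new here is the combination of the $S_3$-action on $Y$ with an \'etale $\ZZ_5$-cover of $Y/S_3$, which comes from a congruence condition at the prime $3$.

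\medskip
\noindent
{\bf Notation:}
We work over $\mathbb C$. The upper half plane is $\HH$, the cyclic group of order $n$ is $\ZZ_n$, and $\omega:=e^{2\pi i/3}$. We fix a $3$-cycle $\sigma$ and a transposition $\tau$ in $S_3$.

The singularity $\frac1n(1,a)$ is the quotient of $\mathbb C^2$ by $(x,y)\mapsto(\zeta x,\zeta^a y)$, where $\zeta$ is a primitive $n$-th root of unity, and $A_{n-1}=\frac1n(1,n-1)$. The minimal resolution of a normal surface $Z$ is denoted by $\widetilde Z$, and $e(Z)$ is the topological Euler number. A \emph{numerical Godeaux surface} is a minimal surface of general type with $K^2=1$ and $p_g=q=0$.

We write $\nrd$ for the reduced norm of a quaternion algebra, and refer to \cite{Vo21} for the basic theory of these algebras.

\section{The surface}

\noindent
In this section we define a lattice $\Gamma$ acting on $\HH\times\HH$, together with a surjection $\Gamma\to S_3\times\ZZ_5$. The surface $S$ is the quotient of $\HH\times\HH$ by the kernel. We describe the quotients of $S$ by subgroups of $S_3\times \ZZ_5$ and then determine its canonical map.

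Let $F:=\mathbb Q(\sqrt2)$. The element $\pi:=2+\sqrt2$ is totally positive of norm $2$, and it generates the only prime $\pp$ of $F$ over $2$. The ideal $\qq:=(3)$ is prime as well. The residue fields at $\pp$ and $\qq$ are $\FF_2$ and $\FF_9$. We consider the quaternion algebra
\[
B:=F\oplus Fv\oplus Fw\oplus Fvw,\qquad v^2=3,\quad w^2=-\pi,\quad vw=-wv .
\]
It is split at both real places, because $3>0$. It is split at every prime other than $\pp$ and $\qq$, because such a prime is odd and $3$ and $\pi$ are units there. At $\qq$ the element $3$ is a uniformizer, while the residue of $-\pi$ has norm $-1$ in $\FF_3$ and so is not a square in $\FF_9$. Thus $B$ is ramified at $\qq$. Since the number of ramified places is even, $B$ is ramified exactly at $\pp$ and $\qq$.

Choose a maximal order $\OO\subset B$ containing $w$, and let $\OO^1$ be the group of its elements of reduced norm $1$. The completions $\OO_\pp$ and $\OO_\qq$ are the valuation rings of the division algebras $B_\pp$ and $B_\qq$, and their residue fields are $\FF_4$ and $\FF_{81}$, see \cite[Chapter 13]{Vo21}. As $\nrd(w)=\pi$, the element $w$ is a uniformizer of $\OO_\pp$. So it normalizes $\OO_\pp$, and conjugation by $w$ induces the Frobenius automorphism of $\FF_4$. At all other primes $w$ is a unit. Therefore $w$ normalizes $\OO$.

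In $B^\times/F^\times$ the class of $w$ has order $2$. It does not belong to $\Gamma^1:=\OO^1/\{\pm1\}$, because $\pi$ is not a square in $F$. We define
\[
\Gamma:=\Gamma^1\rtimes\langle w\rangle\subset B^\times/F^\times .
\]
Since $\pi$ is totally positive, the two real places of $F$ give two \emph{injective} homomorphisms $\Gamma\to \mathrm{PGL}_2^+(\mathbb R)$, and hence an action of $\Gamma$ on $\HH\times\HH$. We use the following classical facts.

\begin{itemize}
\item The group $\Gamma^1$ is an irreducible cocompact lattice. By Shimizu's formula \cite[Theorem 3.1]{Sh78} and $\zeta_F(-1)=\frac1{12}$, its orbifold Euler number is
\[
2\,\zeta_F(-1)\,(N\pp-1)(N\qq-1)=2\cdot\tfrac1{12}\cdot1\cdot8=\tfrac43 .
\]
So the orbifold Euler number of $\Gamma$ is $\frac23$.
\item The quotient of $\HH\times\HH$ by a torsion-free irreducible cocompact lattice is a smooth projective surface with ample canonical divisor, $K^2=2e$ and $q=0$, see \cite{MS63} and \cite{Sh78}.
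\end{itemize}
With Noether's formula, they show that the surface defined by a torsion-free subgroup of index $n$ in $\Gamma$ has
\begin{equation}\label{invariants}
e=\frac{2n}{3},\qquad K^2=\frac{4n}{3},\qquad q=0,\qquad p_g=\frac n6-1 .
\end{equation}

Next we define two homomorphisms
\[
\alpha\colon\Gamma\to \FF_4^\times\rtimes\operatorname{Gal}(\FF_4/\FF_2)\simeq S_3,
\qquad
\beta\colon\Gamma\to \FF_{81}^\times/(\FF_{81}^\times)^5\simeq\ZZ_5 .
\]
On $\OO^1$ they are given by reduction modulo the maximal ideals of $\OO_\pp$ and $\OO_\qq$ respectively. Both are trivial on $-1$, so they descend to $\Gamma^1$. Conjugation by $w$ acts on $\FF_4$ as the Frobenius automorphism, and it acts trivially on $\FF_{81}$ because $w$ is a unit of $\OO_\qq$. We can therefore extend them to $\Gamma$ by sending $w$ to the Frobenius automorphism under $\alpha$, and to the identity under $\beta$.

\begin{lemma}\label{group}
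The homomorphism $(\alpha,\beta)\colon\Gamma\to S_3\times\ZZ_5$ is surjective. The kernel of $\alpha$ is torsion-free, and every finite subgroup of $\Gamma$ is contained in the kernel of $\beta$.
\end{lemma}

\begin{proof}
Each of the local division algebras $B_\pp$ and $B_\qq$ contains the unramified quadratic extension of its centre. So $\OO_\pp$ contains a primitive third root of unity $\xi$, with $\nrd(\xi)=\xi^{1+2}=1$. Likewise $\OO_\qq$ contains a primitive fifth root of unity $\eta$, with $\nrd(\eta)=\eta^{1+9}=1$. The residue of $\xi$ generates $\FF_4^\times$. The residue of $\eta$ has order $5$, so it is not a fifth power in the cyclic group $\FF_{81}^\times$ of order $80$.

Since $B$ is split at a real place, strong approximation \cite[Chapter 28]{Vo21} says that $\OO^1$ is dense in the product of the norm one groups of $\OO_\pp$ and $\OO_\qq$. Hence $\Gamma^1$ maps onto $\langle\sigma\rangle\times\ZZ_5$. As $\alpha(w)$ is a transposition, $(\alpha,\beta)$ is surjective.

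The kernel of $\alpha$ is contained in $\Gamma^1$. A non-trivial torsion element of $\Gamma^1$ is represented by some $b\in\OO^1$ of finite order $m\geq3$. The reduced trace of $b$ lies in $F$, and it is the sum of a primitive $m$-th root of unity and its inverse. So $m\in\{3,4,6,8\}$. If $4$ divides $m$, then $B$ contains a non-central element $u$ with $u^2=-1$. But $-1$ is a square in $\FF_9$, so $-1=c^2$ for some $c\in F_\qq$, and $(u-c)(u+c)=0$ is impossible in the division algebra $B_\qq$. Thus $m$ is $3$ or $6$, that is $b^2\pm b+1=0$. Then the residue of $b$ in $\FF_4$ is different from $1$. This proves that $\ker\alpha$ is torsion-free.

Consequently every finite subgroup of $\Gamma$ injects into $S_3$. Its order is then prime to $5$, so it lies in $\ker\beta$.
\end{proof}

We now consider the four surfaces
\[
\begin{aligned}
S&:=(\ker\alpha\cap\ker\beta)\backslash(\HH\times\HH), &\qquad Y&:=\ker\alpha\backslash(\HH\times\HH),\\
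W&:=\ker\beta\backslash(\HH\times\HH), & X&:=\Gamma\backslash(\HH\times\HH).
\end{aligned}
\]
By Lemma \ref{group} they are connected by Galois covers with the indicated groups:
\[
\xymatrix{
S\ar[r]^{\ZZ_5}\ar[d]_{S_3} & Y\ar[d]^{S_3}\\
W\ar[r]^{\ZZ_5} & X .
}
\]
The stabilizers in $\Gamma$ of the points of $\HH\times\HH$ are finite, hence contained in $\ker\beta$. It follows that \emph{both horizontal maps are \'etale}. The surfaces $S$ and $Y$ are smooth with ample canonical divisor. Applying \eqref{invariants} with $n=30$ and $n=6$ we get
\[
K_S^2=40,\quad p_g(S)=4,\quad q(S)=0,\qquad\qquad K_Y^2=8,\quad e(Y)=4,\quad p_g(Y)=q(Y)=0 .
\]

\begin{lemma}\label{singularities}
The map $Y\to X$ is \'etale outside a finite set. The singularities of $X$ are four points of type $A_1$, one point of type $A_2$ and one point of type $\frac13(1,1)$.
\end{lemma}

\begin{proof}
The stabilizer in $S_3$ of a point of $Y$ is isomorphic to the stabilizer in $\Gamma$ of a point of $\HH\times\HH$ lying over it. The latter acts faithfully by rotations on each of the two factors. So it is cyclic, and its non-trivial elements do not have the eigenvalue $1$ on the tangent space. In particular the stabilizers have order at most $3$, and every $g\neq1$ in $S_3$ has only isolated fixed points on $Y$. Since $p_g(Y)=q(Y)=0$, the holomorphic Lefschetz formula \cite{AB68} reads
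\begin{equation}\label{lefschetz}
\sum_{g(y)=y}\frac1{\det(1-d_yg)}=1 .
\end{equation}

For a transposition every summand is $\frac14$, so there are four fixed points. The three transpositions fix twelve distinct points in total. These form four orbits, which give four singularities of type $A_1$.

Let $a$, $b$ and $c$ be the numbers of fixed points of $\sigma$ with eigenvalues $(\omega,\omega^2)$, $(\omega,\omega)$ and $(\omega^2,\omega^2)$ respectively. Then \eqref{lefschetz} becomes $a-b\omega^2-c\omega=3$, that is
\[
b=c,\qquad a+b=3 .
\]
On the other hand $b_1(Y)=0$ and $b_2(Y)=2$. The automorphism $\sigma$ has order $3$ and fixes the canonical class, so it acts trivially on the two-dimensional space $H^2(Y,\mathbb Q)$. The topological Lefschetz formula gives $a+b+c=4$. Hence $a=2$ and $b=c=1$.

No point of $Y$ is fixed by all of $S_3$, so $\tau$ permutes these four points in two pairs. As $\tau\sigma\tau=\sigma^{-1}$, the two points with eigenvalues $(\omega,\omega^2)$ form one pair, and it gives a singularity of type $A_2$. The other pair gives a singularity of type $\frac13(1,1)$.
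\end{proof}

Since $W\to X$ is \'etale, so is the induced map $\widetilde W\to\widetilde X$ between the minimal resolutions.

\begin{lemma}\label{godeaux}
The surface $\widetilde X$ is a numerical Godeaux surface. The surface $\widetilde W$ is minimal of general type with $K_{\widetilde W}^2=5$, $p_g=4$ and $q=0$, and $\ZZ_5$ acts freely on it.
\end{lemma}

\begin{proof}
By Lemma \ref{singularities} the divisor $K_X$ pulls back to $K_Y$. So it is ample and $K_X^2=\frac86=\frac43$. Let $\nu\colon\widetilde X\to X$ be the resolution, and let $C$ be the $(-3)$-curve over the point of type $\frac13(1,1)$. Then
\[
K_{\widetilde X}=\nu^*K_X-\tfrac13C,\qquad K_{\widetilde X}^2=\tfrac43-\tfrac13=1 .
\]
Holomorphic forms on $\widetilde X$ pull back injectively to $Y$, so $p_g(\widetilde X)=q(\widetilde X)=0$.

A ruled surface with $q=0$ is rational, hence simply connected. As $\widetilde X$ has a connected \'etale cover of degree $5$, it is not ruled. Its minimal model $X_0$ therefore has nef canonical divisor. Moreover $K_{X_0}^2\geq K_{\widetilde X}^2=1$, so $X_0$ is of general type. For every positive multiple $m$ of $6$, restriction to the smooth locus of $X$ gives
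\[
1+\frac{m(m-1)}2K_{X_0}^2=h^0(\widetilde X,mK_{\widetilde X})\leq h^0(X,mK_X)=\frac{m^2}2\cdot\frac43+O(m).
\]
Thus the integer $K_{X_0}^2$ is at most $\frac43$. It follows that $K_{X_0}^2=1$ and $\widetilde X=X_0$.

The \'etale $\ZZ_5$-cover $\widetilde W$ is then minimal of general type, with $K_{\widetilde W}^2=5$ and $\chi(\OO_{\widetilde W})=5$. Its holomorphic one-forms pull back injectively to $S$. So $q(\widetilde W)=0$ and $p_g(\widetilde W)=4$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
The surface $S$ is smooth with ample canonical divisor, $K_S^2=40$, $p_g=4$ and $q=0$. Its canonical image is a quintic $\Sigma\subset\mathbb P^3$ with only rational double points, and the canonical map $\Phi_{K_S}\colon S\dashrightarrow\Sigma$ is birationally the quotient by $S_3$. In particular $S$ is a canonical cover of degree $6$. The base scheme of $\vert K_S\vert$ consists of ten reduced points.

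More generally, for every subgroup $H\subseteq S_3$ the minimal resolution of $S/H$ has $p_g=4$ and canonical image $\Sigma$. The singularities of $S/H$, the value of $K^2$ on the resolution and the degree of the canonical map are the following:
\[
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c | c | c | c}
$H$ & $\Sing(S/H)$ & $K^2$ & $\deg(\Phi_K)$\\
\hline
$\{1\}$ & $\emptyset$ & $40$ & $6$\\
\hline
$\langle\tau\rangle$ & $20A_1$ & $20$ & $3$\\
\hline
$\langle\sigma\rangle$ & $10A_2+10\cdot\frac13(1,1)$ & $10$ & $2$\\
\hline
$S_3$ & $20A_1+5A_2+5\cdot\frac13(1,1)$ & $5$ & $1$
\end{tabular}
\]
\end{theorem}

\begin{proof}
The invariants of $S$ were computed above. We begin with the canonical map of $\widetilde W$. It is described by the next lemma, which is part of the classification of Godeaux surfaces with $5$-torsion in \cite{Mi76} and \cite{Re78}. We include a proof for completeness.

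\begin{lemma}\label{quintic}
Let $V$ be a minimal surface of general type with $K_V^2=5$, $p_g=4$ and $q=0$, on which $\ZZ_5$ acts freely. Then $\vert K_V\vert$ has no base points, and $\Phi_{K_V}$ is a birational morphism onto a quintic, which is the canonical model of $V$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{quintic}]
Write $\vert K_V\vert=\vert M\vert+Z$, where $Z$ is the fixed part. The divisor $Z$ is invariant under $\ZZ_5$, so the classes of $K_V$, $Z$ and $M$ are pulled back from the smooth surface $V/\ZZ_5$. All their intersection numbers are therefore multiples of $5$. From
\[
5=K_VM+K_VZ,\qquad K_VM>0,\qquad K_VZ\geq0
\]
we get $K_VM=5$ and $K_VZ=0$. Then $MZ=-Z^2$ is even by adjunction, so it is a multiple of $10$. Since $0\leq MZ=5-M^2\leq5$, we find $Z^2=0$. The Hodge index theorem now gives $Z=0$.

The base locus of $\vert K_V\vert$ is thus finite, and it is invariant under $\ZZ_5$. If it were non-empty, it would contain at least five points. Two general canonical curves would then meet only at base points, and $\vert K_V\vert$ would be composed with a pencil. As $q=0$, this would give $K_V\sim aD$ for some divisor $D$ and some $a\geq p_g-1=3$, which contradicts $K_V^2=5$.

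So $\Phi_{K_V}$ is a morphism. Its image is a surface, different from a plane, whose degree multiplied by $\deg(\Phi_{K_V})$ equals $5$. Hence the image is a quintic and $\Phi_{K_V}$ is birational. For $m\geq2$ the homogeneous coordinate ring of the quintic has in degree $m$ the dimension
\[
\binom{m+3}3-\binom{m-2}3=5+\frac{5m(m-1)}2=h^0(V,mK_V).
\]
Therefore it is the whole canonical ring of $V$.
\end{proof}

By Lemmas \ref{godeaux} and \ref{quintic}, the map $\Phi_{K_{\widetilde W}}$ is a birational morphism onto a quintic $\Sigma$. Being a canonical model, $\Sigma$ has only rational double points. Let $H\subseteq S_3$ be a subgroup, and let $T$ be the minimal resolution of $S/H$. The dominant rational maps $S\dashrightarrow T\dashrightarrow\widetilde W$ induce injections
\[
H^0(\widetilde W,K_{\widetilde W})\hookrightarrow H^0(T,K_T)\hookrightarrow H^0(S,K_S).
\]
The two outer spaces have dimension $4$, so both injections are isomorphisms. Thus the following diagram commutes:
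\[
\xymatrix{
S\ar@{-->}[r]\ar@{-->}[drr]_{\Phi_{K_S}} & T\ar@{-->}[r]\ar@{-->}[dr]^{\Phi_{K_T}} & \widetilde W\ar[d]^{\Phi_{K_{\widetilde W}}}\\
& & \Sigma .
}
\]
The vertical map is birational, so $\deg(\Phi_{K_T})=[S_3:H]$. In particular $\deg(\Phi_{K_S})=6$, and $p_g(\Sigma)=4=p_g(S)$.

Next we check the other entries of the table. The stabilizers of the $S_3\times\ZZ_5$-action on $S$ are contained in $S_3$. So over each fixed point of $g\in S_3$ on $Y$ lie five fixed points of $g$ on $S$, with the same eigenvalues. By the proof of Lemma \ref{singularities}, $\tau$ has twenty fixed points on $S$. Also $\sigma$ has twenty: ten with eigenvalues $(\omega,\omega^2)$, and ten, say $p_1,\dots,p_{10}$, at which its differential is a scalar. This gives the column of singularities. Moreover $K_T^2=\frac{40}{\vert H\vert}-\frac k3$, where $k$ is the number of points of type $\frac13(1,1)$ on $S/H$.

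Finally we determine the base scheme of $\vert K_S\vert$. Let $\varepsilon\colon\widehat S\to S$ be the blowup of $p_1,\dots,p_{10}$, with exceptional divisor $E$. The group $S_3$ acts on $\widehat S$, and the quotient $\widehat W$ is obtained from $W$ by resolving the five points of type $\frac13(1,1)$. So $\widehat W$ has only rational double points, its minimal resolution is $\widetilde W$, and $\vert K_{\widehat W}\vert$ has no base points. The quotient map $f\colon\widehat S\to\widehat W$ has ramification index $3$ along $E$, and it has no other ramification curves. By the Hurwitz formula
\[
\varepsilon^*K_S+E=K_{\widehat S}=f^*K_{\widehat W}+2E .
\]
Since every two-form on $S$ comes from $\widehat W$, we conclude that $\vert\varepsilon^*K_S\vert=f^*\vert K_{\widehat W}\vert+E$. Hence $p_1,\dots,p_{10}$ are the only base points of $\vert K_S\vert$, and they are simple. This agrees with the value of the degree, as
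\[
(\varepsilon^*K_S-E)^2=40-10=6\cdot\deg\Sigma .\qedhere
\]
\end{proof}

\begin{remark}
The five $(-3)$-curves of $\widetilde W$ lying over the points of type $\frac13(1,1)$ have canonical degree $1$. They are mapped to five lines on $\Sigma$, and these are the branch curves of the canonical map of $S$.
\end{remark}

\begin{thebibliography}{MLP23}

\bibitem[AB68]{AB68}
M. F. Atiyah, R. Bott, \textit{A Lefschetz fixed point formula for elliptic complexes. II. Applications}, Ann. of Math. \textbf{88}, 451--491, (1968).

\bibitem[B79]{B79}
A. Beauville, \textit{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. \textbf{55}, 121--140, (1979).

\bibitem[BR26]{BR26}
L. Borisov, C. Rito, \textit{Quintic surfaces with 18 cusps}, arXiv:2608.12305, (2026).

\bibitem[BRR26]{BRR26}
L. Borisov, C. Rito, X. Roulleau, \textit{Non-existence of quintic surfaces with 20 cusps and of canonical maps of degree 9 in Beauville's second case}, arXiv:2611.37911, (2026).

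\bibitem[Cat81]{Cat81}
F. Catanese, \textit{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. \textbf{63}, 433--465, (1981).

\bibitem[DR14]{DR14}
A. D\v{z}ambi\'c, X. Roulleau, \textit{Automorphisms and quotients of quaternionic fake quadrics}, Pacific J. Math. \textbf{267}, 91--120, (2014).

\bibitem[GZ77]{GZ77}
G. van der Geer, D. Zagier, \textit{The Hilbert modular group for the field $\mathbb Q(\sqrt{13})$}, Invent. Math. \textbf{42}, 93--133, (1977).

\bibitem[MS63]{MS63}
Y. Matsushima, G. Shimura, \textit{On the cohomology groups attached to certain vector valued differential forms on the product of the upper half planes}, Ann. of Math. \textbf{78}, 417--449, (1963).

\bibitem[MLP23]{MLP23}
M. Mendes Lopes, R. Pardini, \textit{On the degree of the canonical map of a surface of general type}, in The Art of Doing Algebraic Geometry, Birkh\"auser, (2023), arXiv:2103.01912.

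\bibitem[Mi76]{Mi76}
Y. Miyaoka, \textit{Tricanonical maps of numerical Godeaux surfaces}, Invent. Math. \textbf{34}, 99--111, (1976).

\bibitem[N19]{N19}
Nguyen Bin, \textit{New examples of canonical covers of degree 3}, arXiv:1910.03526, (2019).

\bibitem[Pa91]{Pa91}
R. Pardini, \textit{Canonical images of surfaces}, J. Reine Angew. Math. \textbf{417}, 215--219, (1991).

\bibitem[Re78]{Re78}
M. Reid, \textit{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25}, 75--92, (1978).

\bibitem[Ri16]{Ri16}
C. Rito, \textit{Cuspidal quintics and surfaces with $p_g=0$, $K^2=3$ and $5$-torsion}, LMS J. Comput. Math. \textbf{19}, 42--53, (2016).

\bibitem[Ri22]{Ri22}
C. Rito, \textit{Examples of surfaces with canonical map of degree 4}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6}, Article 10, (2022).

\bibitem[Sh78]{Sh78}
I. H. Shavel, \textit{A class of algebraic surfaces of general type constructed from quaternion algebras}, Pacific J. Math. \textbf{76}, 221--245, (1978).

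\bibitem[Tan92]{Tan92}
S.-L. Tan, \textit{Surfaces whose canonical maps are of odd degrees}, Math. Ann. \textbf{292}, 13--29, (1992).

\bibitem[Vo21]{Vo21}
J. Voight, \textit{Quaternion algebras}, Graduate Texts in Mathematics \textbf{288}, Springer, (2021).

\end{thebibliography}

\end{document}
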